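\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}

\newcommand{\cat}{\mathbf}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\bc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\can}{Can}
\DeclareMathOperator{\prim}{Prim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Effective descent and Adams spectral sequences]{Effective homotopic descent and\\ the convergence of Adams spectral sequences}
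\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ring spectra $E$ whose Adams spectral sequence converges conditionally to the $E$-localization of every spectrum. They are those for which there is a finite spectrum $F$ such that $E\otimes F$ has the Bousfield class of $E$ and $L_EF$ is $E$-nilpotent. For a commutative ring spectrum the condition is that $L_ES$ be $E$-nilpotent, so that Bousfield's sufficient condition is also necessary. A localization of spectra is a nilpotent completion exactly when it is a smashing localization followed by completion at a finite spectrum.

The classification rests on a criterion for effective homotopic descent along an algebra in a rigidly-compactly generated stable $\infty$-category. Under a countability hypothesis that is automatic for spectra, completion agrees with localization if and only if every descent datum comes from a complete object, if and only if every codescent datum comes from a cocomplete object. For a finitely generated algebra over a noetherian ring, these conditions hold precisely when the associated morphism of schemes is an $h$-cover of a locally closed subscheme.
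\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

A ring spectrum $E$ provides two approximations to a spectrum $X$. The Bousfield localization $L_EX$ has a universal property, while the nilpotent completion $X^\wedge_E$ is the object to which the $E$-Adams spectral sequence converges conditionally. Deciding when they agree is the convergence problem studied by Bousfield in \cite{bousfield}. Hess placed this problem in a general theory of homotopic descent and codescent \cite{hess}. She proved that suitably complete objects embed in the category of descent data, and dually, and asked when these embeddings are equivalences, i.e., when homotopic (co)descent is effective \cite[Remarks 5.6 and 5.13]{hess}.

In this paper we show that, for extension of scalars in stable homotopy theory, these are all the same problem, and we solve it. Let $E$ be an algebra in a rigidly-compactly generated stable $\infty$-category, subject to a countability hypothesis. We prove that completion along $E$ agrees with localization on all objects if and only if homotopic descent is effective on complete objects, if and only if homotopic codescent is effective on cocomplete objects (Theorem \ref{thm:main}). Each condition is equivalent to the existence of a single compact object that controls the Adams tower.

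For spectra the countability hypothesis is automatic, and the criterion becomes a classification (Theorem \ref{thm:spectra}): \emph{the map $L_EX\to X^\wedge_E$ is an equivalence for all $X$ if and only if there is a finite spectrum $F$ such that $\bc{E\otimes F}=\bc E$ and $L_EF$ is $E$-nilpotent.} If $E$ is commutative or rationally nontrivial, then one can take $F$ to be the sphere, so that convergence forces $L_E$ to be smashing (Corollary \ref{cor:smashing}). We also determine which localizations of spectra can be computed by any Adams tower at all (Corollary \ref{cor:which}). In particular, the Adams--Novikov tower does not compute $MU$-localization, and there are descent data along $S\to MU$ that come from no complete spectrum.

The earlier general results of which we are aware give sufficient conditions. Bousfield proved convergence for connective $E$ and bounded below $X$, under hypotheses on $\pi_0E$, and for all $X$ when $L_ES$ is $E$-nilpotent \cite[\S\S 3, 5, 6]{bousfield}. His results on bounded below objects have been generalized by Mantovani \cite{mantovani} and by Bachmann and {\O}stv{\ae}r \cite{bachmann-ostvaer}. Effective descent was established for descendable algebras by Mathew \cite[\S 3]{mathew}, and on complete objects for dualizable algebras by Mathew, Naumann and Noel \cite[\S 2]{mnn}. Mao and Mondal prove a phantom version of Mathew's theorem, extending a result of Burklund \cite[\S 5]{mao-mondal}. In the negative direction there are examples, notably Burklund's $H\mathbb F_p$-local spectrum that is not $H\mathbb F_p$-nilpotent complete \cite{burklund}. The main new point here is necessity: conditional convergence for a single sum of finite spectra already forces a uniform nilpotence statement.

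We begin in section \ref{sec:completion} by recalling derived (co)completion and (co)descent data, in a notation that lets us treat the two dual theories together. Section \ref{sec:control} introduces finite control (Definition \ref{defn:control}), the condition through which all of our equivalences pass. The criterion for effective (co)descent is proved in section \ref{sec:effective}.

Applications occupy the last two sections. In section \ref{sec:spectra} we combine the criterion with the nilpotence theorem and with a theorem of Hahn to classify convergent ring spectra. In section \ref{sec:noetherian} we treat derived completion along a finitely generated algebra over a noetherian ring, where the answer is geometric (Theorem \ref{thm:noetherian}). The appendix collects the facts about null maps, phantom maps and Morava K-theories that we use.

\subsection{Perspectives}

\begin{itemize}
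\item Hess works with simplicial model categories and strictly complete objects. We answer the homotopy coherent form of her question, for the monad $E\otimes-$ and the comonad $\Hom(E,-)$. Our arguments use stability throughout and do not apply to the unstable monads in her framework.
\item The countability hypothesis cannot be removed from Theorem \ref{thm:main} (Remark \ref{rmk:countable}). We do not know whether it is needed for the equivalence between convergence and effective descent alone.
\item When $E$ is not convergent, we produce a countable sum of finite spectra for which convergence fails. We do not describe the class of individual spectra for which it holds.
\end{itemize}

\subsection{Notation and conventions}

\begin{itemize}
\item We work with $\infty$-categories, and all tensor products, limits and colimits are derived. The group of homotopy classes of maps from $X$ to $Y$ is $[X,Y]$. Factorizations of maps are understood up to homotopy.
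\item The tensor unit is $\one$, or $S$ in the case of spectra. We write $\Hom$ for the internal mapping object, $DX=\Hom(X,\one)$ and $\pi_0X=[\one,X]$. Tensor powers of objects and of maps are denoted by exponents, and an identity map is denoted by its object.
\item A \emph{ring} is an object $E$ with maps $\eta:\one\to E$ and $\mu:E\otimes E\to E$ such that $\eta$ is a two-sided unit up to homotopy. An \emph{algebra} is an $\mathbb E_1$-algebra, and a \emph{commutative ring spectrum} is an $\mathbb E_\infty$-ring.
\item The Bousfield class of a spectrum $E$ is $\bc E$.
\end{itemize}

\section{Derived (co)completion and (co)descent data}\label{sec:completion}

The material in this section is known; see \cite{bousfield}, \cite{hess} and \cite{mnn}.

\begin{convention}\label{conv}
Throughout, $\cat C$ is a compactly generated, presentably symmetric monoidal stable $\infty$-category in which the compact objects are the dualizable ones, and $E$ is a ring in $\cat C$. We let $\iota:I\to\one$ be the fiber of $\eta$ and $q_n:\one\to Q_n$ the cofiber of $\iota^n:I^n\to\one$. The objects $Q_n$ form the \emph{Adams tower}, in which $Q_1=E$ and the fiber of $Q_{n+1}\to Q_n$ is $E\otimes I^n$.
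\end{convention}

\subsection{Completion and cocompletion}

\begin{defn}
An object $Y$ is \emph{$E$-nilpotent} if $\iota^j\otimes Y$ is null for some $j$.
\end{defn}

\begin{lem}\label{lem:nil}
The $E$-nilpotent objects form the thick tensor ideal generated by $E$, and they are $E$-local. Moreover $\iota^j\otimes Q_j$ is null for all $j$.
\end{lem}

\begin{proof}
The map $\iota\otimes E$ is null because $\eta\otimes E$ is a split monomorphism. Suppose that $Y'\to Y\to Y''$ is a cofiber sequence with $\iota^a\otimes Y'$ and $\iota^b\otimes Y''$ null. Then $\iota^b\otimes Y$ factors through $Y'$, so $\iota^{a+b}\otimes Y$ is null. Thus the nilpotent objects form a thick ideal containing $E$, and $\iota^j\otimes Q_j$ is null. Conversely, if $\iota^j\otimes Y$ is null, then $Y$ is a retract of $Q_j\otimes Y$. Finally, every map $A\to E\otimes V$ factors through $E\otimes A$, so the objects $E\otimes V$ are $E$-local.
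\end{proof}

\begin{defn}
The \emph{completion} and the \emph{cocompletion} of $X$ along $E$ are
$$X^\wedge_E=\lim_n\, Q_n\otimes X\qquad\text{and}\qquad X^\vee_E=\colim_n\Hom(Q_n,X).$$
We call $X$ \emph{complete} if $X\to X^\wedge_E$ is an equivalence, and \emph{good} if this map becomes an equivalence on applying $E\otimes-$. Dually, $X$ is \emph{cocomplete} if $X^\vee_E\to X$ is an equivalence, and \emph{cogood} if this map becomes an equivalence on applying $\Hom(E,-)$.
\end{defn}

The term ``good'' is borrowed from Bousfield and Kan \cite{bousfield-kan}. Since $X^\wedge_E$ is $E$-local, $X$ is good if and only if $L_EX\to X^\wedge_E$ is an equivalence. The good objects form a thick subcategory.

\begin{notn}\label{notn:star}
Let $\cat M$ denote either $\cat C$, with $A\star X=A\otimes X$, or $\cat C^{op}$, with $A\star X=\Hom(A,X)$. In both cases $\star$ is an associative and unital action of $\cat C$ on $\cat M$ that is exact in each variable. If $K$ is compact, then $K\star-$ preserves all limits in $\cat M$.

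The object $\lim_nQ_n\star X$ of $\cat M$ is $X^\wedge_E$ in the first case and $X^\vee_E$ in the second. By adjunction, $Y$ is nilpotent if and only if $\iota^j\star Y$ is null for some $j$. In particular $E\star X$ and $Q_n\star X$ are nilpotent in both cases.
\end{notn}

\subsection{Descent and codescent data}

Suppose that $E$ is an algebra. The forgetful functor $\cat{Mod}_E\to\cat C$ has a left adjoint $E\otimes-$ and a right adjoint $\Hom(E,-)$. The \emph{descent category} $\D(E)$ consists of the coalgebras over the resulting comonad on $\cat{Mod}_E$. The \emph{codescent category} $\D^{co}(E)$ consists of the algebras over the resulting monad on $\cat{Mod}_E$. There are canonical functors
$$\can:\cat C\to\D(E)\qquad\text{and}\qquad\can^{co}:\cat C\to\D^{co}(E).$$
Passing to opposite categories in the second case, we write both as $\can:\cat M\to\D$.

We need the following description of this functor, which is part of the proof of the Barr--Beck theorem (\cite[\S 4.7.3]{lurie-ha}, \cite[\S 7]{riehl-verity}). It has a right adjoint $\prim$. For $H$ in $\D$, the object $\prim(H)$ is the totalization of a cosimplicial object $H^\bullet$ of $\cat M$ whose terms underlie $E$-modules and for which $E\star H^\bullet$ is split. The counit $\can\prim(H)\to H$ is an equivalence if and only if
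\begin{equation}\label{eqn:counit}
E\star\tot H^\bullet\longrightarrow\tot(E\star H^\bullet)
\end{equation}
is an equivalence. If $H=\can(X)$, then $H^\bullet$ is the cobar construction $E^{\bullet+1}\star X$, whose tower of partial totalizations is $\{Q_{n+1}\star X\}$ \cite[Proposition 2.14]{mnn}. The unit of the adjunction is therefore the (co)completion map.

\begin{lem}\label{lem:counit}
The functor $\can$ restricts to an equivalence from the complete objects to $\D(E)$ if and only if \eqref{eqn:counit} is an equivalence for every descent datum $H$. In this case every object is good. The dual statements hold for cocomplete objects, codescent data and cogood objects.
\end{lem}

\begin{proof}
Any adjunction restricts to an equivalence between the objects at which the unit is invertible and those at which the counit is invertible. This proves the first claim. If the counit is invertible at $\can(X)$, then $\can$ inverts the unit at $X$, by a triangle identity. Hence $E\star-$ inverts it as well.
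\end{proof}

\begin{rmk}\label{rmk:ff}
Completion inverts $E$-equivalences and takes $E$-local values. All objects are therefore good if and only if all $E$-local objects are complete. When $E$ is an algebra, this says that $\can$ is fully faithful on $E$-local objects.
\end{rmk}

\section{Compact approximations and finite control}\label{sec:control}

\subsection{Compact approximations}

\begin{defn}
A \emph{compact approximation} of $E$ is a map $u:\one\to K$, with $K$ compact, through which $\eta$ factors.
\end{defn}

A tensor product of compact approximations is again one, since $\mu(\eta\otimes\eta)=\eta$. It factors through each of its two factors.

\begin{defn}\label{defn:countable}
The ring $E$ is \emph{of countable type} if at least one of the following conditions holds.
\begin{enumerate}
\item[(i)] The homotopy category of compact objects of $\cat C$ is equivalent to a countable category.
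\item[(ii)] The object $E$ is the colimit of a sequence of compact objects.
\end{enumerate}
\end{defn}

Condition (i) holds for spectra, for genuine $G$-spectra with $G$ finite, and for modules over a commutative ring spectrum with countable homotopy. In these categories every ring is of countable type.

\begin{lem}\label{lem:approx}
If $E$ is of countable type, then there are compact approximations $u_k:\one\to K_k$, for $k\geq1$, with the following properties.
\begin{enumerate}
\item Each $u_{k+1}$ factors through $u_k$.
\item If $c$ is compact and $a:c\to Y$ becomes null in $E\otimes Y$, then it becomes null in $K_k\otimes Y$ for all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (ii), take the given sequence, reindexed so that $\eta$ lifts to its first term. In case (i), list the compact approximations up to isomorphism as $v_1,v_2,\dots$ and put $u_k=v_1\otimes\cdots\otimes v_k$. Since $E$ is a filtered colimit of compact objects, a map $a$ as in (2) is killed by some $v_i$, hence by $u_k$ for $k\geq i$.
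\end{proof}

\subsection{Finite control}

\begin{defn}\label{defn:control}
The ring $E$ is \emph{finitely controlled} if there are a compact approximation $u:\one\to K$ and an integer $n$ such that
$$I^n\xrightarrow{\ \iota^n\ }\one\xrightarrow{\ u\otimes q_j\ }K\otimes Q_j$$
is null for every $j$. We then say that $(u,n)$ \emph{controls} $E$.
\end{defn}

The fiber of $u$ maps to $I$ over $\one$. Finite control says that, conversely, a power of $I$ maps to this compact fiber, as far as nilpotent objects can detect. It is thus a homotopical substitute for finite generation of the ideal $I$. Descendable rings are controlled by $u=\one$, and compact rings by $u=\eta$. The next lemma gives further examples; it is modeled on the proxy-smallness of Dwyer, Greenlees and Iyengar \cite{dgi}.

\begin{lem}\label{lem:sufficient}
If $u:\one\to K$ is a compact approximation and there is an $E$-equivalence $K\to K'$ with $K'$ nilpotent, then $E$ is finitely controlled.
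\end{lem}

\begin{proof}
If $\iota^n\otimes K'$ is null, then so is $I^n\to\one\to K\to K'$. The map $K\to K\otimes Q_j$ factors through $K'$, since its target is $E$-local.
\end{proof}

\begin{lem}\label{lem:action}
If $(u,n)$ controls $E$, then $(u\iota^n)\star Y:I^n\star Y\to K\star Y$ is null for every nilpotent object $Y$ of $\cat M$.
\end{lem}

\begin{proof}
For large $j$ the map $q_j\star Y$ is a split monomorphism, hence so is $K\star Y\to(K\otimes Q_j)\star Y$. Its composite with $(u\iota^n)\star Y$ is null.
\end{proof}

\begin{lem}\label{lem:limit}
Let $R=\one^\wedge_E$. If $E$ is finitely controlled, then there are a compact approximation $u:\one\to K$ and an integer $n$ such that $I^n\to\one\to K\otimes R$ is null.
\end{lem}

\begin{proof}
Let $(u,n)$ control $E$, and consider the maps of towers
$$\{I^n\otimes I^n\}_j\longrightarrow\{K\otimes Q_j\otimes I^n\}_j\longrightarrow\{K\otimes Q_j\otimes K\}_j.$$
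The first is levelwise null by definition, and the second by Lemma \ref{lem:action}. By Lemma \ref{lem:twostep}, the induced map $I^{2n}\to K\otimes R\otimes K$ is null. The pair $(u\otimes u,2n)$ therefore has the required property.
\end{proof}

\begin{lem}\label{lem:phantomcontrol}
Let $E$ be of countable type, and let $u$ be a compact approximation. If $(u\otimes q_j)\iota^n$ is phantom for every $j$, then $(u\otimes u,2n)$ controls $E$.
\end{lem}

\begin{proof}
The tensor square of $(u\otimes q_j)\iota^n$ is a composite of two phantom maps with source $I^{2n}$. By Lemma \ref{lem:phantom} it is null. In other words, $(u\otimes u\otimes q_j\otimes q_j)\iota^{2n}$ is null. The map $q_j\otimes Q_j$ is a split monomorphism by Lemma \ref{lem:nil}, so one factor $q_j$ can be cancelled.
\end{proof}

\section{Effective homotopic descent and codescent}\label{sec:effective}

We can now state the general criterion.

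\begin{thm}\label{thm:main}
Let $E$ be a ring of countable type in $\cat C$. The following conditions are equivalent.
\begin{enumerate}
\item Every object is good, i.e., completion along $E$ is $E$-localization.
\item Every countable sum of compact objects is good.
\item Every object is cogood.
\item The ring $E$ is finitely controlled.
\end{enumerate}
If $E$ is an algebra, then they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item The functor $\can$ restricts to an equivalence from the complete objects to $\D(E)$.
\item The functor $\can^{co}$ restricts to an equivalence from the cocomplete objects to $\D^{co}(E)$.
\end{enumerate}
Condition \textup{(4)} implies the others without the countability hypothesis.
\end{thm}

In view of Remark \ref{rmk:ff}, descent on local objects is automatically effective.

\begin{cor}
Let $E$ be an algebra of countable type. If $\can:L_E\cat C\to\D(E)$ is fully faithful, then it is an equivalence.
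\end{cor}

Theorem \ref{thm:main} follows from the next two propositions. Call a tower $\{T_m\}$ \emph{pro-constant} if the cofibers $N_m$ of the maps $\lim_kT_k\to T_m$ have the property that, for every $m$, some transition map $N_{m'}\to N_m$ is null.

\begin{prop}\label{prop:towers}
Suppose that $E$ is finitely controlled. If $\{Y_m\}$ is a tower of nilpotent objects in $\cat M$ such that $\{E\star Y_m\}$ is pro-constant, then
$$E\star\lim_mY_m\longrightarrow\lim_m\,E\star Y_m$$
is an equivalence.
\end{prop}

\begin{proof}
Let $(u,n)$ control $E$, and let $N_m$ be the cofiber of $\lim_kE\star Y_k\to E\star Y_m$. After passing to a subtower, we may assume that every map $N_{m+1}\to N_m$ is null. For $k\geq m$, put
$$Y_{k,m}=\fib(Y_k\to Y_m)\qquad\text{and}\qquad Z_m=\lim_kY_{k,m}=\fib(\lim_kY_k\to Y_m).$$
Each $Y_{k,m}$ is nilpotent, and $E\star Y_{k,m}\simeq\fib(N_k\to N_m)$ naturally in $(k,m)$.

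By Lemma \ref{lem:twostep}, the transition map $E\star Y_{k+2,m+2}\to E\star Y_{k,m}$ is null. Hence $Y_{k+2,m+2}\to Y_{k,m}\to E\star Y_{k,m}$ is null, and $Y_{k+2,m+2}\to Y_{k,m}$ factors through $\iota\star Y_{k,m}$.

Suppose that $f:Y''\to Y'$ factors through $\iota^a\star Y'$ and that $g:Y'\to Y$ factors through $\iota\star Y$. By naturality $gf$ factors through $I^a\star g$ followed by $\iota^a\star Y$, hence through $\iota^{a+1}\star Y$. By induction, then, $Y_{k+2n,m+2n}\to Y_{k,m}$ factors through $\iota^n\star Y_{k,m}$. Lemma \ref{lem:action} now shows that
$$Y_{k+2n,m+2n}\longrightarrow Y_{k,m}\xrightarrow{\ u\star Y_{k,m}\ }K\star Y_{k,m}$$
is null for all $k\geq m$.

Fix $m$. We have obtained two levelwise null maps of towers
$$\{Y_{k+4n,m+4n}\}_k\longrightarrow\{K\star Y_{k+2n,m+2n}\}_k\longrightarrow\{K\star K\star Y_{k,m}\}_k.$$
Since $K\star-$ preserves limits, Lemma \ref{lem:twostep} implies that $Z_{m+4n}\to Z_m\to(K\otimes K)\star Z_m$ is null. The unit of $E$ factors through $u\otimes u$, so $Z_{m+4n}\to Z_m\to E\star Z_m$ is null too. Applying $E\star-$ and composing with $\mu\star Z_m$, we find that $E\star Z_{m+4n}\to E\star Z_m$ is null. Thus $\lim_mE\star Z_m=0$, and this limit is the fiber of the map in the statement.
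\end{proof}

For the converse we test on infinite sums. This idea appears in Emmanouil's characterization of the Mittag-Leffler condition \cite{emmanouil} and in Barthel's proof that chromatic completion is not idempotent \cite{barthel}.

\begin{prop}\label{prop:bad}
Suppose that $E$ is of countable type and is not finitely controlled. Then some countable sum of compact objects is not good, and some countable sum of nilpotent objects is not cogood.
\end{prop}

\begin{proof}
Choose approximations $u_k$ as in Lemma \ref{lem:approx}. By Lemma \ref{lem:phantomcontrol}, for every $k$ there is an integer $j(k)$ such that
$$g_k=(u_k\otimes q_{j(k)})\,\iota^k:I^k\longrightarrow K_k\otimes Q_{j(k)}$$
is not phantom.

We first construct an object that is not good. Choose $a_k:c_k\to I^k$, with $c_k$ compact, such that $g_ka_k\neq0$. Let $x_k\in\pi_0Dc_k$ be adjoint to $\iota^ka_k$. The image of $x_k$ in $\pi_0(Q_j\otimes Dc_k)$ vanishes for $j\leq k$, whereas its image in $\pi_0(K_k\otimes Q_{j(k)}\otimes Dc_k)$ is nonzero.

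Put $X=\bigoplus_kDc_k$. For each $j$, the images of the $x_k$ define an element of
$$\pi_0(Q_j\otimes X)=\bigoplus_k\pi_0(Q_j\otimes Dc_k),$$
since almost all of them vanish. These elements are compatible as $j$ varies. By the Milnor sequence they lift to some $s\in\pi_0X^\wedge_E$.

Suppose that $X$ is good, so that the cofiber $W$ of $X\to X^\wedge_E$ is $E$-acyclic. By Lemma \ref{lem:approx}, the image of $s$ in $\pi_0(K_\ell\otimes W)$ vanishes for some $\ell$. The image of $s$ in $\pi_0(K_\ell\otimes X^\wedge_E)$ therefore comes from an element
$$y\in\pi_0(K_\ell\otimes X)=\bigoplus_k\pi_0(K_\ell\otimes Dc_k).$$
Choose $k\geq\ell$ such that the $k^{\text{th}}$ component of $y$ is zero. Projecting to $K_\ell\otimes Q_{j(k)}\otimes Dc_k$, we see that $u_\ell\otimes q_{j(k)}$ kills $x_k$. Since $u_k$ factors through $u_\ell$, this contradicts the choice of $a_k$.

We now construct an object that is not cogood. Put $X_k=K_k\otimes Q_{j(k)}$ and $X'=\bigoplus_kX_k$, and let $h_k=(u_k\otimes q_{j(k)})\iota:I\to X_k$. Since $\eta\iota=0$, Lemma \ref{lem:approx} shows that any map from a compact object to $I$ is killed by almost all of the $h_k$.

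Let $P'\to P\to I\to\Sigma P'$ be a cofiber sequence as in Lemma \ref{lem:phantom}. As $P$ is a sum of compact objects, the composites $P\to I\to X_k$ assemble into a map $P\to X'$. Its restriction to $P'$ has null components. This restriction is therefore null, because $P'$ is a retract of a sum of compact objects. We obtain a map $h:I\to X'$ whose $k^{\text{th}}$ component agrees with $h_k$ on $P$, and so differs from $h_k$ by a phantom map.

Suppose that $X'$ is cogood. The cofiber $V=\colim_m\Hom(I^m,X')$ of $(X')^\vee_E\to X'$ then satisfies $\Hom(E,V)=0$. It follows that $V$ receives no nonzero map from the localizing tensor ideal generated by $E$. Both $X'$ and $(X')^\vee_E$ are colimits of nilpotent objects, so $V$ itself lies in this ideal. Hence $V=0$, and in particular $\colim_m[I^m,X']=0$. Thus $h$ becomes null on $I^k$ for some $k$. The restriction of $h_k$ to $I^k$, which is $g_k$, is then phantom. This is a contradiction.
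\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (4). For $X$ in $\cat M$, the cofiber of $E\star X\to E\star Q_m\star X$ is $(\Sigma E\otimes I^m)\star X$. The transition maps between these cofibers are null, because $E\otimes\iota$ is null. The tower $\{E\star Q_m\star X\}$ is therefore pro-constant with limit $E\star X$. Proposition \ref{prop:towers} gives (1) when $\cat M=\cat C$, and (3) when $\cat M=\cat C^{op}$.

If $E$ is an algebra and $H$ is an object of $\D$, put $Y_m=\tot_mH^\bullet$. This is a finite limit of objects underlying $E$-modules, so it is nilpotent. The tower $E\star Y_m\simeq\tot_m(E\star H^\bullet)$ is pro-constant, since $E\star H^\bullet$ is split \cite[Example 3.11]{mathew}. By Proposition \ref{prop:towers}, the map \eqref{eqn:counit} is an equivalence, and Lemma \ref{lem:counit} gives (5) and (6).

Conversely, (5) implies (1) and (6) implies (3), by Lemma \ref{lem:counit}. Clearly (1) implies (2). Each of (2) and (3) implies (4), by Proposition \ref{prop:bad}.
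\end{proof}

\section{Convergence of Adams spectral sequences}\label{sec:spectra}

In this section $\cat C$ is the category $\cat{Sp}$ of spectra. We write $K(p,i)$, for $0\leq i\leq\infty$, for the Morava K-theories at the prime $p$, with $K(p,0)=H\mathbb Q$ and $K(p,\infty)=H\mathbb F_p$. When $p$ is fixed we omit it.

\subsection{The classification}

\begin{defn}
A ring spectrum $E$ is \emph{convergent} if $L_EX\to X^\wedge_E$ is an equivalence for every spectrum $X$. Its \emph{support} at $p$ is
$$\supp_p(E)=\{0\leq i\leq\infty\mid K(p,i)_*E\neq0\}.$$
\end{defn}

Let $U$ be the sum of countably infinitely many copies of each finite spectrum.

\begin{thm}\label{thm:spectra}
The following conditions on a ring spectrum $E$ are equivalent.
\begin{enumerate}
\item The ring spectrum $E$ is convergent.
\item The map $L_EU\to U^\wedge_E$ is an equivalence.
\item There is a finite spectrum $F$ such that $\bc{E\otimes F}=\bc E$ and $L_EF$ is $E$-nilpotent.
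\end{enumerate}
If $E$ is an algebra, they hold if and only if $\can:L_E\cat{Sp}\to\D(E)$ is an equivalence.

When these conditions hold, each $\supp_p(E)$ is either empty or an interval whose least element $t_p$ is finite. If $E\otimes H\mathbb Q\neq0$, one can take $F=S$. Otherwise one can take $F=\bigoplus_pF_p$, where $p$ runs over the finitely many primes with nonempty support and $F_p$ is any finite $p$-torsion spectrum of type $t_p$.
\end{thm}

\begin{cor}\label{cor:smashing}
Let $E$ be either a commutative ring spectrum or a ring spectrum with $E\otimes H\mathbb Q\neq0$. Then $E$ is convergent if and only if $L_ES$ is $E$-nilpotent. In this case $L_E$ is smashing.
\end{cor}

\begin{proof}
Suppose that $E$ is commutative and rationally trivial. By Theorem \ref{thm:hahn}, $\supp_p(E)\subset\{\infty\}$ for all $p$. If $E$ is convergent, then all of its supports are empty, so $E=0$ by Lemma \ref{lem:nilpotence}, and the claim is trivial. The remaining cases of the equivalence are part of Theorem \ref{thm:spectra}. If $L_ES$ is nilpotent, then $L_ES\otimes X$ is $E$-local for all $X$, so it is $L_EX$.
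\end{proof}

That (3) implies (1) is a mild extension of Bousfield's argument. The substance of Theorem \ref{thm:spectra} is the converse, for which we need two lemmas.

\begin{lem}\label{lem:F}
The following conditions on a finite spectrum $F$ are equivalent.
\begin{enumerate}
\item For every Morava K-theory $k$, if $k_*E\neq0$, then $k_*F\neq0$.
\item There is a compact approximation $S\to K$ of $E$ with $K$ in the thick subcategory generated by $F$.
\item $\bc{E\otimes F}=\bc E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi:\Phi\to S$ be the fiber of the unit $S\to F\otimes DF$. If $k_*F\neq0$, then $k_*\phi=0$. Under (1), Lemma \ref{lem:nilpotence} therefore shows that $\phi^m\otimes E$ is null for some $m$. The cofiber $K$ of $\phi^m$ is then a compact approximation, and it is a finite extension of the spectra $F\otimes DF\otimes\Phi^i$. This proves (2).

Under (2), $E$ is a retract of $E\otimes K$, which gives (3). Under (3), if $k\otimes F=0$, then $k\otimes E\otimes F=0$ and hence $k\otimes E=0$, which gives (1).
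\end{proof}

\begin{lem}\label{lem:heights}
Suppose that $E$ is finitely controlled, so that $R=S^\wedge_E\simeq L_ES$ is a commutative ring spectrum. Choose $u:S\to K$ and $n$ as in Lemma \ref{lem:limit}, and fix a prime $p$.
\begin{enumerate}
\item If $K(i)_*E\neq0$, then $K(i)_*u\neq0$, and $K(h)_*R\neq0$ for all finite $h\leq i$.
\item If $i$ is finite, $K(i)_*E=0$ and $K(i)_*R\neq0$, then $K(h)_*u=0$ for all $h\leq i$.
\item If $K(\infty)_*R\neq0$, then $K(\infty)_*u\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\eta\otimes E$ is a split monomorphism, the K\"unneth theorem gives $K(i)_*\eta\neq0$, whence $K(i)_*u\neq0$. The spectrum $K(i)\otimes E$ is a nonzero sum of suspensions of $K(i)$, so every $E$-equivalence is a $K(i)$-equivalence. If $i$ is finite, it follows that $K(i)_*R\neq0$, and we apply Theorem \ref{thm:hahn}. If $i=\infty$, there is a ring map from $R$ to $L_{H\mathbb F_p}S=S^\wedge_p$, which has nonzero $K(h)$-homology for every $h$.

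(2) The commutative ring spectrum $R'=L_{K(i)}R$ has nonzero $K(i)$-homology. By Theorem \ref{thm:hahn}, $K(h)_*R'\neq0$ for all $h\leq i$. Since $K(i)_*E=0$, the map $\iota^n:I^n\to S$ is a $K(i)$-equivalence. The map $S\to K\otimes R'$ has $K(i)$-local target and becomes null on $I^n$, so it is null. On $K(h)$-homology it is the tensor product of $K(h)_*u$ with the nonzero unit of $K(h)_*R'$. Hence $K(h)_*u=0$.

(3) Suppose that $K(\infty)_*u=0$. By Remark \ref{rmk:large} there is $i_0\geq1$ such that $K(i)_*u=0$ for $i_0\leq i\leq\infty$. By (1), $K(i)_*E=0$ in this range. Let $V$ be a finite $p$-torsion spectrum of type $i_0$. All Morava K-theories of the ring spectrum $E\otimes V\otimes DV$ vanish, so it is zero by Lemma \ref{lem:nilpotence}. Thus $E\otimes V=0$, and $R\otimes V\simeq L_EV=0$. Since $K(\infty)_*V\neq0$, we conclude that $K(\infty)_*R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectra}]
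Every countable sum of finite spectra is a retract of $U$. By Theorem \ref{thm:main}, both (1) and (2) are therefore equivalent to finite control. The assertion about $\D(E)$ follows from the same theorem and Remark \ref{rmk:ff}.

Assume (3), and choose $K$ as in Lemma \ref{lem:F}(2). The finite spectra with nilpotent $E$-localization form a thick subcategory, so $L_EK$ is nilpotent. By Lemma \ref{lem:sufficient}, $E$ is finitely controlled.

Assume now that $E$ is finitely controlled, and keep the notation of Lemma \ref{lem:heights}. Let $p$ be a prime with nonempty support, and let $t_p$ be the least element of $\supp_p(E)$.

We claim that $t_p$ is finite. If not, part (1) of the lemma gives $K(\infty)_*u\neq0$ and $K(i)_*R\neq0$ for all finite $i$. Part (2) then gives $K(i)_*u=0$ for all finite $i$, contrary to Remark \ref{rmk:large}.

Since $K(t_p)_*u\neq0$, part (2) shows that every finite $i\geq t_p$ with $K(i)_*R\neq0$ lies in $\supp_p(E)$. Together with part (1), this proves that $\supp_p(E)$ is an interval. Using part (3) for $i=\infty$, we also obtain
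\begin{equation}\label{eqn:u}
K(i)_*u\neq0\quad\text{whenever $t_p\leq i\leq\infty$ and $K(i)_*R\neq0$.}
\end{equation}

If $E\otimes H\mathbb Q\neq0$, then $t_p=0$ for all $p$. Otherwise the unit of $E$ has finite order, so only finitely many supports are nonempty, and $t_p\geq1$ for these. Choose $F$ as in the statement. In both cases, $K(p,i)_*F\neq0$ exactly when $\supp_p(E)$ is nonempty and $i\geq t_p$. By Lemma \ref{lem:F}, $\bc{E\otimes F}=\bc E$.

It remains to show that $L_EF\simeq R\otimes F$ is nilpotent. Let $f:J\to S$ be the fiber of $u$, so that $k_*f=0$ whenever $k_*u\neq0$. By \eqref{eqn:u}, $k_*f=0$ for every Morava K-theory $k$ that is nonzero on the ring spectrum $T=R\otimes F\otimes DF$. Lemma \ref{lem:nilpotence} provides $m$ such that $f^m\otimes T$ is null. Since $R\otimes F$ is a retract of $T\otimes F$, the map $f^m\otimes R\otimes F$ is null as well.

By the choice of $u$ and $n$, the composite $I^n\to S\to R$ factors through $f\otimes R$. Taking the $m^{\text{th}}$ tensor power and multiplying in $R$, we see that $I^{nm}\to S\to R$ factors through $f^m\otimes R$. Consequently
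$$I^{nm}\otimes F\longrightarrow F\longrightarrow R\otimes F\simeq L_EF$$
is null, and the localization map $F\to L_EF$ extends over $Q_{nm}\otimes F$. This spectrum is nilpotent and in particular $E$-local. By the universal property of localization, $L_EF$ is a retract of it, and so is nilpotent.
\end{proof}

\subsection{Localizations that are completions}

Recall that the smashing localizations are the functors $e\otimes-$, where $S\to e$ is \emph{idempotent}, i.e., becomes an equivalence on tensoring with $e$. For finite $F$, localization at $e\otimes F$ is the composite $X\mapsto L_F(e\otimes X)$.

\begin{cor}\label{cor:which}
A Bousfield localization $L_A$ of spectra is equivalent, under the identity functor, to the completion along some ring spectrum if and only if $\bc A=\bc{e\otimes F}$ for an idempotent $e$ and a finite spectrum $F$.
\end{cor}

\begin{proof}
Given $e$ and $F$, put $E=e\otimes F\otimes DF$. Then $\bc E=\bc{e\otimes F}=\bc{E\otimes F}$. The spectrum $e\otimes F$ is a retract of $E\otimes F$, hence nilpotent, and $F\to e\otimes F$ is an $E$-equivalence. By Theorem \ref{thm:spectra}, $E$ is convergent.

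Conversely, suppose that $L_A$ is completion along $E$. The map $X\to E\otimes X$ factors through $X^\wedge_E$, so $X^\wedge_E=0$ if and only if $E\otimes X=0$. Thus $\bc A=\bc E$, and $E$ is convergent. Choose $F$ as in Theorem \ref{thm:spectra}(3). Since $L_EF$ is nilpotent and $E\otimes L_EF\simeq E\otimes F$, we have $\bc{L_EF}=\bc E$.

Let $\mathcal L$ be the localizing subcategory generated by $F$, and let $\Gamma\to S$ be the associated finite colocalization. Thus $\Gamma\in\mathcal L$, and $\Gamma\otimes V\simeq V$ for $V\in\mathcal L$. Put $R=L_ES$ and $\Delta=\Gamma\otimes\fib(S\to R)$, and let $e$ be the cofiber of $\Delta\to S$. Then $V\otimes e\simeq V\otimes R$ for all $V\in\mathcal L$. In particular $F\otimes e\simeq L_EF$, and
$$\Delta\otimes e\simeq\fib(S\to R)\otimes\Gamma\otimes R.$$
The first factor on the right is $E$-acyclic, while $\Gamma\otimes R$ lies in the localizing subcategory generated by the nilpotent spectrum $L_EF$. Hence $\Delta\otimes e=0$, so $e$ is idempotent.
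\end{proof}

\subsection{Examples}

\begin{ex}
The Johnson--Wilson spectrum $E(n)$ satisfies condition (3) of Theorem \ref{thm:spectra} with $F=S$, by the theorem of Hopkins and Ravenel \cite[Chapter 8]{ravenel-book}. The spectrum $K(n)$ satisfies it with $F$ of type $n$ \cite[\S 8]{hovey-strickland}. Theorem \ref{thm:spectra} shows that all convergent ring spectra follow this pattern. Indeed, if $\iota^j\otimes L_EF$ is null, then the Adams towers of the spectra $F\otimes X$ are pro-constant, with a bound independent of $X$. Conditional convergence for all spectra thus forces a uniform horizontal vanishing line for the spectra $F\otimes X$.
\end{ex}

\begin{ex}
The support of $H\mathbb F_p$ at $p$ is $\{\infty\}$, so it is not convergent. This recovers the existence of Burklund's example \cite{burklund}. The spectra $H\mathbb Z$, $ku$, $ko$, $tmf$, $BP\langle n\rangle$ and $K(0)\times K(2)$ are not convergent, because their supports are not intervals.
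\end{ex}

\begin{ex}
If $BP$ were convergent, then $L_{BP}S=S_{(p)}$ would be $BP$-nilpotent, by Corollary \ref{cor:smashing}. This is impossible, since $\bc{BP}<\bc{S_{(p)}}$ \cite[\S 3]{ravenel}. The same argument applies to $MU$. For these ring spectra and those of the previous example, $U$ is not good. Whenever they are given an algebra structure, there are also descent data and codescent data that come from no complete, respectively cocomplete, spectrum.
\end{ex}

\begin{rmk}
Suppose that $E\otimes H\mathbb F_p=0$ for all $p$, as is the case for the usual periodic theories. Then convergence can be tested on the connective spectrum $\tau_{\geq0}U$. Indeed, let $Y$ be bounded above. The fiber of $Y\to Y\otimes H\mathbb Q$ lies in the localizing subcategory generated by the spectra $H\mathbb F_p$, so it is $E$-acyclic. The spectrum $Y\otimes H\mathbb Q$ is either $E$-acyclic or $E$-nilpotent. Hence $Y$ is good, and $U$ is good if and only if $\tau_{\geq0}U$ is.
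\end{rmk}

\section{Homotopic Grothendieck descent over noetherian rings}\label{sec:noetherian}

We now take $\cat C$ to be the derived category of a noetherian commutative ring $A$, and $E$ to be a finitely generated commutative $A$-algebra $B$. As an $A$-module, $B$ has a resolution by countably generated free modules, so it is of countable type. Completion along $B$ is the derived completion studied by Carlsson \cite{carlsson} and Bhatt \cite{bhatt}, who compared it with adic completion for quotient rings of $A$.

We use two facts about $h$-covers. First, a morphism $Y\to Z$ of finite type between noetherian schemes is an $h$-cover if and only if, for every discrete valuation ring $V$ and every map $\spec V\to Z$, the generic fiber of $Y\times_Z\spec V$ is not closed \cite[\S 2]{rydh}. Second, if $\pi:Y\to Z$ is such a cover, then $\mathcal O_Z$ lies in the thick tensor ideal generated by $R\pi_*\mathcal O_Y$ \cite[Proposition 11.25]{bhatt-scholze}.

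\begin{thm}\label{thm:noetherian}
Let $Z$ be the image of $\spec B$ in $\spec A$. The equivalent conditions of Theorem \ref{thm:main} hold for $B$ if and only if $Z$ is locally closed and $\pi:(\spec B)_{red}\to Z$ is an $h$-cover, where $Z$ has its reduced structure.
\end{thm}

\begin{proof}
Suppose first that the geometric condition holds. Let $j:\Omega\to\spec A$ be the inclusion of the open complement of $\overline Z\smallsetminus Z$. Choose $x_1,\dots,x_r\in A$ that cut out $\overline Z$ and vanish in $B$. Their Koszul complex $K$ is a compact approximation of $B$. The map $K\to K'=Rj_*j^*K$ is a $B$-equivalence, since $\spec B$ maps into $\Omega$.

The complex $j^*K$ is a finite extension of shifts of coherent sheaves on $Z$. By the second fact above and the projection formula, these lie in the thick subcategory generated by the image of $R\pi_*$. Pushing forward to $\spec A$, we see that $K'$ lies in the thick subcategory generated by complexes of $B$-modules. It is therefore nilpotent, and Lemma \ref{lem:sufficient} applies.

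Suppose now that $B$ is finitely controlled. Let $R=A^\wedge_B\simeq L_BA$, and choose $u$ and $n$ as in Lemma \ref{lem:limit}. We claim that if $\mathfrak p\subset\mathfrak q\subset\mathfrak m$ are primes with $\mathfrak p,\mathfrak m\in Z$, then $\mathfrak q\in Z$.

Let $A'$ be the completion of the local ring $A_{\mathfrak m}$. Let $A''$ be the $\mathfrak q$-adic completion of the noetherian ring $A'\otimes A_{\mathfrak q}$; it is faithfully flat over $A_{\mathfrak q}$. The residue field $k(\mathfrak m)$ is a retract of $B\otimes k(\mathfrak m)$, so $A'=\lim_iA_{\mathfrak m}/\mathfrak m^i$ is $B$-local. Hence $A\to A'$ factors through $R$, and $I^n\to A\to K\otimes A''$ is null.

If $\mathfrak q\notin Z$, then $B\otimes k(\mathfrak q)$ is a derived ring with $\pi_0=0$. It is therefore zero, and so is $Q_n\otimes k(\mathfrak q)$. The complex $K\otimes A''$ is a limit of finite extensions of complexes of $k(\mathfrak q)$-vector spaces, whence $\Hom(Q_n,K\otimes A'')=0$. It follows that $A\to K\otimes A''$ is null. Since $k(\mathfrak p)\otimes A''\neq0$, we obtain $u\otimes k(\mathfrak p)=0$. The unit of $B\otimes k(\mathfrak p)$ then vanishes, contrary to $\mathfrak p\in Z$. This proves the claim.

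The set $Z$ is constructible, so every point of $\overline Z$ is a specialization of a point of $Z$. By the claim, $Z$ is stable under generization in $\overline Z$. It is therefore open in $\overline Z$.

Finally, let $\spec V\to Z$ be a map from a discrete valuation ring with uniformizer $\varpi$, and put $B_V=B\otimes V$. Extension of scalars preserves compact approximations and Adams towers, so $B_V$ is finitely controlled over $V$. In particular $V$ is good. Both fibers of $B_V$ are nonzero, so the cofiber of $V\to V^\wedge_{B_V}$ vanishes on both residue fields of $V$. Thus $V$ is complete.

Suppose that the generic fiber of $\spec\pi_0B_V$ is closed. Then $B_V=B_1\times B_2$, where $\varpi$ is invertible in $B_1\neq0$ and nilpotent in $B_2$. For every $B_V$-nilpotent complex $Y$, the natural map
$$Y\longrightarrow Y[\varpi^{-1}]\times Y^\wedge_\varpi$$
is an equivalence, as this is true of $B_1\otimes X$ and $B_2\otimes X$ for all $X$. Apply this to the Adams tower $\{Q_i\}$ of $B_V$. We find that $\lim_iQ_i[\varpi^{-1}]$ is a summand of $V$ on which $\varpi$ is invertible, so it is zero. But the unit $V\to B_1=Q_1[\varpi^{-1}]$ factors through this summand, a contradiction. Hence $\pi$ is an $h$-cover.
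\end{proof}

\begin{ex}
Both parts of the geometric condition are needed. The inclusion $k[x,y]\to k[x,y/x]$ has an image that is not locally closed. The map $\mathbb Z\to\mathbb Z[1/p]\times\mathbb F_p$ is surjective on prime spectra but is not an $h$-cover.
\end{ex}

\begin{rmk}\label{rmk:countable}
Aoki \cite{aoki} and Zelich \cite{zelich} have constructed faithfully flat maps $A\to B$ of commutative rings for which no power of $\iota$ is null. By faithfully flat descent \cite[\S D.6.3]{lurie-sag}, every complex is complete and conditions (1) and (5) of Theorem \ref{thm:main} hold.

Such a $B$ is not finitely controlled. Otherwise Lemma \ref{lem:limit} would show that some $\iota^n$ factors through the fiber $f:J\to A$ of a compact approximation. This map vanishes on every residue field, so it is tensor nilpotent \cite[Theorem 3.6]{thomason}, and $\iota$ would be tensor nilpotent too. The countability hypothesis in Theorem \ref{thm:main} therefore cannot be omitted.
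\end{rmk}

\appendix

\section{Useful vanishing results}

\subsection{Null maps and phantom maps}

\begin{lem}\label{lem:twostep}
Work in a stable $\infty$-category with countable limits.
\begin{enumerate}
\item Consider composable maps of fiber sequences
$$(Z\to X\to Y)\longrightarrow(Z'\to X'\to Y')\longrightarrow(Z''\to X''\to Y'').$$
If $X\to X'$ and $Y'\to Y''$ are null, then $Z\to Z''$ is null.
\item The composite of two levelwise null maps of towers induces the null map on limits.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the map $Z\to Z'$ factors through $\Sigma^{-1}Y'$, and $\Sigma^{-1}Y'\to Z'\to Z''$ factors through the null map $\Sigma^{-1}Y'\to\Sigma^{-1}Y''$. For (2), apply (1) to the fiber sequences $\lim_kT_k\to\prod_kT_k\to\prod_kT_k$.
\end{proof}

A map in $\cat C$ is \emph{phantom} if its composite with every map from a compact object is null. The tensor product of a phantom map with any object is phantom. This follows from duality for compact objects, and from a filtered colimit argument in general.

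\begin{lem}\label{lem:phantom}
If $E$ is of countable type, then for every $n$ there is a cofiber sequence
$$P'\to P\to I^n\to\Sigma P'$$
in which $P$ is a sum of compact objects, $P'$ is a retract of such a sum, and the last map is phantom. Any composite of two phantom maps with source $I^n$ is null.
\end{lem}

\begin{proof}
In case (ii) of Definition \ref{defn:countable}, $I^n$ is a sequential colimit of compact objects, and we use its mapping telescope. In case (i), every object of $\cat C$ admits such a sequence. This is the Brown--Adams theorem, in the form that homology theories on a countable category of compact objects have projective dimension at most one \cite[\S\S 4--5]{neeman}; for spectra, see also \cite[\S 4]{christensen-strickland}.

A phantom map out of $I^n$ vanishes on $P$ and so factors through $\Sigma P'$. Every map out of $\Sigma P'$ is killed by a second phantom map.
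\end{proof}

\subsection{Morava K-theories}

The nilpotence theorem states that a map from a finite spectrum to a $p$-local spectrum is tensor nilpotent if it is zero on $K(p,i)$-homology for all $0\leq i\leq\infty$ \cite[Theorem 3]{hopkins-smith}. We use the following consequence.

\begin{lem}\label{lem:nilpotence}
Let $\phi:\Phi\to S$ be a map of finite spectra, and let $T$ be a ring spectrum. Suppose that $k_*\phi=0$ for every Morava K-theory $k$, at any prime, such that $k_*T\neq0$. Then $\phi^m\otimes T$ is null for some $m$. In particular, a ring spectrum on which all Morava K-theories vanish is zero.
\end{lem}

\begin{proof}
Let $g:S\to X=D\Phi\otimes T$ be adjoint to $\Phi\to S\to T$. By the K\"unneth theorem, $k_*g=0$ for all $k$. The class defined by the powers of $g$ in $\pi_0\colim_mX^m$ thus vanishes at every prime. Hence it is zero, and $g^m=0$ for some $m$. Multiplying in $T$, we find that $\Phi^m\to S\to T$ is null, and therefore so is $\phi^m\otimes T$. For the last statement, take $\phi$ to be the identity.
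\end{proof}

\begin{rmk}\label{rmk:large}
Let $u:S\to K$ be a map of finite spectra with fiber $J$. For a Morava K-theory $k$, we have $k_*u\neq0$ if and only if $\dim k_*J<\dim k_*K$. The Atiyah--Hirzebruch spectral sequences for $K(i)_*J$ and $K(i)_*K$ collapse when $i$ is large. For all large $i$, then, $K(i)_*u\neq0$ if and only if $K(\infty)_*u\neq0$.
\end{rmk}

\begin{thm}[Hahn {\cite[Theorem 1.1]{hahn}}]\label{thm:hahn}
Let $R$ be a commutative ring spectrum, $p$ a prime and $h\geq0$ an integer. If $K(p,h)_*R=0$, then $K(p,h+1)_*R=0$.
\end{thm}

The case $h=0$ is the May nilpotence conjecture, first proved by Mathew, Naumann and Noel \cite{mnn-may}.

\end{document}
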